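# A short proof of the Gumbel law for singular subspace estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Cape proved that, in Gaussian matrix denoising, the largest row of the singular subspace error has Gumbel fluctuations. We give a short, self-contained proof under weaker hypotheses. The remainder in the first-order expansion of the singular vectors is rotationally invariant off the signal subspace, so an elementary operator-norm bound already controls each of its rows. This replaces the leave-one-block-out analysis on which the original proof rests. A single conditioning replaces its saddle point analysis.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row. Put $L=\log n$ and $\Lambda(x)=\exp(-e^{-x})$.

Fix integers $1\le \ell\le r$ and a constant $c_0\in(0,1)$. Everything else may depend on $n$. We observe
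$$Y=USV^\top+E\in\mathbb R^{n\times m}.$$
Here $U$ and $V$ are deterministic with $r$ orthonormal columns, and $S=\operatorname{diag}(s_1,\dots,s_r)$ is deterministic with $s_1\ge\dots\ge s_r>0$. The rows of $E$ are independent $N(0,D)$ vectors, where $\|D\|\le\sigma^2$.

Let $\hat U$ hold the top $r$ left singular vectors of $Y$, and let $R$ be the orthogonal polar factor of $\hat U^\top U$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $2S^{-1}V^\top DVS^{-1}$. Throughout, assume
$$\lambda_1=\dots=\lambda_\ell>0,\qquad \lambda_j\le c_0\lambda_1\quad(j>\ell).\tag{1}$$
With $\alpha=\ell/2$, define
$$A=\prod_{j>\ell}\Big(1-\frac{\lambda_j}{\lambda_1}\Big)^{1/2},\qquad a_n=\frac{\sqrt{\lambda_1}}{2\sqrt L},\qquad b_n=a_n\big(2L+(\alpha-1)\log L-\log\Gamma(\alpha)\big),$$
$$T_n=\frac{\|\hat UR-U\|_{2,\infty}-b_n}{a_n}+\log A .$$
This is exactly the statistic of [CC].

### The known result

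The main theorem of Chang and Cape [CC, Theorem 4] states that $T_n$ converges in distribution to $\Lambda$. Let $\mu=\max\{n\|U\|_{2,\infty}^2,\,m\|V\|_{2,\infty}^2\}/r$. Their hypotheses are (1) and the following.

- **(a)** $D$ is diagonal and positive definite, $\ell$ is the multiplicity of $s_r$, and $D=\sigma^2I$ if $\ell\ge2$.
- **(b)** $m\asymp n$.
- **(c)** $\mu L^2=o(n)$.
- **(d)** $\sigma\sqrt{\mu n}\,L=o(s_r)$.
- **(e)** $\lambda_1\gtrsim\sigma^2/s_r^2$.

Condition (e) holds automatically when $D=\sigma^2I$, and whenever the noise variances are all of order $\sigma^2$. Indeed, $\lambda_1\ge 2v_r^\top Dv_r/s_r^2$, where $v_r$ is the last column of $V$. The condition is not listed separately in [CC], but their proof uses it to bound $a_n^{-1}$ in Appendix D.3. Section 4.1 below shows that the statement is false without it.

The proof in [CC] is the only one I know. It uses eleven lemmas and has two parts.

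1. It imports a row-wise expansion of $\hat UR$ from Yan and Wainwright [YW], whose analysis uses a leave-one-block-out method.
2. It finds the tail of a row of the leading term by saddle point approximation and Fourier inversion, and then applies tail-equivalence and domain-of-attraction theorems.

### What is proved here

**Theorem 1.** *Let $D$ be any covariance matrix with $\|D\|\le\sigma^2$, and assume (1). Put*
$$\kappa=\|U\|_{2,\infty},\qquad \varepsilon=\frac{\sigma\sqrt{n+m}}{s_r},\qquad \delta_n=\kappa L+\frac{\varepsilon^2}{\sqrt{\lambda_1}}\Big(\kappa\sqrt L+\frac{L}{\sqrt n}\Big).$$
*If $\delta_n\to0$, then $\mathbb P(T_n\le x)\to\Lambda(x)$ for every real $x$.*

**This contains the theorem of Chang and Cape.** By (b) and (e), $\lambda_1^{-1/2}\lesssim\sqrt n/\varepsilon$. Also $\kappa\le\sqrt{\mu r/n}$. Hence
$$\delta_n\lesssim \kappa L+\varepsilon\big(\kappa\sqrt{nL}+L\big)\lesssim L\sqrt{\mu/n}+\frac{\sigma\sqrt n}{s_r}\big(\sqrt{\mu L}+L\big),\tag{2}$$
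which tends to $0$ by (c) and (d).

Theorem 1 is also somewhat more general. It drops (a), needs no incoherence of $V$, and replaces the factor $\sqrt\mu\,L$ in (d) by $\sqrt{\mu L}+L$. As in [CC], the condition number $s_1/s_r$ is unrestricted.

The main contribution is the proof, whose ingredients have precedents.

- Rotational invariance of sample singular vectors off the signal subspace was used by Paul [P] and by Löffler, Zhang and Zhou [LZZ].
- The first-order term is classical. Wang [W] obtained an entrywise Gaussian approximation from an explicit second-order expansion, with a bound that is effective when $\varepsilon=o(n^{-1/4})$.
- The tail asymptotic in Lemma 3 is due to Zolotarev [Z]; see also Hoeffding [H]. We prove it by a standard conditioning argument, uniformly in the weights, because these vary with $n$.

The step that shortens the proof is to apply the symmetry to the *whole remainder* of the first-order expansion.

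Besides Weyl's inequality for singular values, we quote three textbook facts.

- **(F1)** Orthogonal projections of equal rank satisfy $\|P-\hat P\|=\|(I-\hat P)P\|$ [GV, §2.5].
- **(F2)** If $z$ is uniform on the unit sphere of $\mathbb R^d$ and $|a|\le1$, then $\mathbb P(|\langle a,z\rangle|>t)\le2e^{-dt^2/2}$ for $t\ge0$ [B, Lemma 2.2].
- **(F3)** An $n\times m$ standard Gaussian matrix $Z$ satisfies $\mathbb P(\|Z\|>\sqrt n+\sqrt m+t)\le e^{-t^2/2}$ for $t\ge0$ [DS, Theorem II.13].

## 2. Three lemmas

Put $P=UU^\top$, $\hat P=\hat U\hat U^\top$ and $G=EVS^{-1}$. The rows $G_i$ are i.i.d. centered Gaussian vectors whose covariance has eigenvalues $\lambda_j/2$. In Sections 2 and 3, implied constants depend only on $r$ and $c_0$.

**Lemma 1 (deterministic expansion).** *Let $\gamma=\|E\|/s_r$. Then $\|P-\hat P\|\le2\gamma$ and*
$$\|\hat UR-U-(I-P)G\|\le8\gamma^2 .$$

*Proof.* Let $N=(I-\hat P)Y$. By Weyl's inequality, $\|N\|=s_{r+1}(Y)\le\|E\|$. Since $YVS^{-1}=U+G$,
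$$(I-\hat P)U=NVS^{-1}-(I-\hat P)G.\tag{3}$$
Both terms on the right have norm at most $\gamma$. By (F1), $\|P-\hat P\|=\|(I-\hat P)U\|\le2\gamma$.

The first of these terms is in fact of second order. We have $V=(Y-E)^\top US^{-1}$. Also $NY^\top=NN^\top$, because $\hat P$ commutes with $YY^\top$. Therefore
$$\|NVS^{-1}\|=\|N(N-E)^\top US^{-2}\|\le2\gamma^2 .$$

Next let $H=\hat U^\top U$, so that $H=R(H^\top H)^{1/2}$. The singular values of $H$ lie in $[0,1]$, so
$$\|R-H\|=\|I-(H^\top H)^{1/2}\|\le\|I-H^\top H\|=\|(I-\hat P)U\|^2\le4\gamma^2 .$$

Finally, $\hat UH=\hat PU$ and (3) give
$$\hat UR-U-(I-P)G=\hat U(R-H)-NVS^{-1}+(P-\hat P)G .$$
The three terms have norms at most $4\gamma^2$, $2\gamma^2$ and $2\gamma^2$. ∎

**Lemma 2 (symmetry controls the rows).** *Let $n\ge2r$. Let $\Delta$ be a random $n\times r$ matrix such that $W\Delta$ has the same law as $\Delta$ for every orthogonal $W$ with $WU=U$. Then, with probability at least $1-2r/n$,*
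$$\|\Delta\|_{2,\infty}\le\big(\kappa+\sqrt{8rL/n}\big)\|\Delta\| .$$

*Proof.* We always have $\|P\Delta\|_{2,\infty}\le\kappa\|U^\top\Delta\|\le\kappa\|\Delta\|$.

Let $w$ be a column of $(I-P)\Delta$. Its law is invariant under all orthogonal maps of the range of $I-P$, a space of dimension at least $n/2$. So, given $w\ne0$, the direction $w/|w|$ is uniform on the unit sphere of that space. Since $w_i=\langle(I-P)e_i,w\rangle$, (F2) gives
$$\mathbb P\big(|w_i|>\sqrt{8L/n}\,|w|\big)\le2n^{-2}.$$
Take a union bound over the $nr$ entries and use $|w|\le\|\Delta\|$. ∎

**Lemma 3 (tail of one row).** *Let $f(t)=t^{\alpha-1}e^{-t}/\Gamma(\alpha)$. For $t\ge1$,*
$$\mathbb P\big(|G_1|^2>\lambda_1t\big)=f(t)\big(A^{-1}+O(1/t)\big).$$

*Proof.* Let $g_1,\dots,g_r$ be independent standard normals. Then $|G_1|^2/\lambda_1$ has the law of $\xi+Q$, where
$$\xi=\frac12\sum_{j\le\ell}g_j^2,\qquad Q=\frac12\sum_{j>\ell}\frac{\lambda_j}{\lambda_1}g_j^2 .$$
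These two variables are independent, and $\xi$ has density $f$.

Put $\beta=c_0^{1/3}<1$. The formula $\mathbb Ee^{ug_1^2/2}=(1-u)^{-1/2}$ for $u<1$, together with (1), gives
$$\mathbb Ee^Q=A^{-1},\qquad \mathbb Ee^{Q/\beta^2}\le(1-\beta)^{-r/2}.$$
Hence $\mathbb E[(1+Q)e^Q]=O(1)$. By Markov's inequality,
$$\mathbb P(Q>\beta t)=O(e^{-t/\beta})=O(f(t)/t),\qquad \mathbb E[e^Q;\,Q>\beta t]=O(1/t).\tag{4}$$

For $0\le q\le\beta t$,
$$\mathbb P(\xi>t-q)=f(t)e^{q}\int_0^\infty\Big(1+\frac{v-q}{t}\Big)^{\alpha-1}e^{-v}\,dv=f(t)e^q\Big(1+O\Big(\frac{1+q}{t}\Big)\Big).$$
For the last step, note that the base of the power lies in $[1-\beta,\,1+v]$. By the mean value theorem, the power differs from $1$ by $O\big((1+v)^\alpha(v+q)/t\big)$.

Now set $q=Q$, take the expectation over $\{Q\le\beta t\}$, and use (4). ∎

## 3. Proof of Theorem 1

Since $\lambda_1\le2\sigma^2/s_r^2\le2\varepsilon^2/n$, we have $\varepsilon L\le\sqrt2\,\delta_n\to0$. Take $n$ large, so that in particular $\varepsilon<1/6$.

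**Step 1: replace $\hat UR-U$ by $G$.** Write $E=ZD^{1/2}$ with $Z$ standard Gaussian. By (F3), the event $\Omega=\{\|E\|\le3\varepsilon s_r\}$ has probability at least $1-e^{-n/2}$.

On $\Omega$, Weyl's inequality gives $s_r(Y)>s_r/2>s_{r+1}(Y)$, so $Y$ determines $\hat P$. Also $\|P-\hat P\|<1$ by Lemma 1, so $\hat U^\top U$ is invertible and
$$\hat UR=\hat PU(U^\top\hat PU)^{-1/2}.\tag{5}$$
Define $\Delta=\hat UR-U-(I-P)G$ on $\Omega$, and $\Delta=0$ off $\Omega$. By Lemma 1, $\|\Delta\|\le72\varepsilon^2$.

Let $W$ be orthogonal with $WU=U$. Then $W^\top U=U$ and $WP=PW$. Replacing $E$ by $WE$ preserves both the law of $E$ and the event $\Omega$. It sends
$$Y\mapsto WY,\qquad \hat P\mapsto W\hat PW^\top,\qquad G\mapsto WG.$$
By (5), it therefore sends $\Delta$ to $W\Delta$. So Lemma 2 applies to $\Delta$.

The $r^2$ entries of $U^\top G$ are centered Gaussians of variance at most $\lambda_1/2$. Each exceeds $\sqrt{\lambda_1L}$ in absolute value with probability at most $2/n$. Thus $\|PG\|_{2,\infty}\le r\kappa\sqrt{\lambda_1L}$ with probability $1-O(1/n)$.

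On $\Omega$ we have $\hat UR-U-G=\Delta-PG$. Hence, with probability $1-O(1/n)$,
$$\|\hat UR-U-G\|_{2,\infty}\le72\varepsilon^2\big(\kappa+\sqrt{8rL/n}\big)+r\kappa\sqrt{\lambda_1L}=O(a_n\delta_n).$$
Put $T_n^0=(\|G\|_{2,\infty}-b_n)/a_n+\log A$. By the triangle inequality,
$$|T_n-T_n^0|=O(\delta_n)\quad\text{with probability }1-O(1/n).\tag{6}$$

**Step 2: the maximum of independent rows.** Let $|x|\le\log L$, and put
$$h=x-\log A+(\alpha-1)\log L-\log\Gamma(\alpha),\qquad t=L\Big(1+\frac h{2L}\Big)^2=L+h+\frac{h^2}{4L}.$$
By (1), $\log A=O(1)$, so $h=O(\log L)$.

The event $T_n^0\le x$ says that $|G_i|\le a_n(2L+h)$ for all $i$, that is, $|G_i|^2\le\lambda_1t$ for all $i$. Let $p=\mathbb P(|G_1|^2>\lambda_1t)$. By Lemma 3,
$$np=e^{-x}\,(t/L)^{\alpha-1}e^{-h^2/(4L)}\big(1+O(1/L)\big)=e^{-x-\eta},\qquad \eta=\frac{h^2}{4L}+O\Big(\frac{1+|h|}{L}\Big).\tag{7}$$
In particular, $\eta\to0$ and $np=O(L)$, uniformly in $x$. The rows are independent, so
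$$\mathbb P(T_n^0\le x)=(1-p)^n=e^{-np}+O(np^2)=\Lambda(x+\eta)+O(L^2/n).\tag{8}$$
Thus $T_n^0$ converges in distribution to $\Lambda$. By (6), so does $T_n$. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 Condition (e) cannot be omitted

Take $r=\ell=1$, $m=2n$, $\sigma=1$ and $s_1=n$. Let $U=u=n^{-1/2}\mathbf 1_n$, $V=(0,u^\top)^\top$ and $D=\operatorname{diag}(I_n,\tau^2I_n)$. Conditions (1) and (a)–(d) hold for every choice of $\tau=\tau_n\in(0,1)$, and $\lambda_1=2\tau^2/n^2$.

We can write $Y=[\,Z_1,\ nuu^\top+\tau Z_2\,]$ with independent standard Gaussian matrices $Z_1,Z_2$. Fix $n\ge2$ and let $\tau\to0$. Then $YY^\top\to Z_1Z_1^\top+n^2uu^\top$, and almost surely $u$ is not an eigenvector of this limit. So $\|\hat UR-U\|_{2,\infty}$ has a positive limit inferior, while $a_n,b_n\to0$.

Hence $T_n\to\infty$ almost surely as $\tau\to0$. We may therefore choose $\tau_n$ with $\mathbb P(T_n>n)\ge1-1/n$, and the Gumbel limit fails.

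### 4.2 The rate of convergence

**Corollary 2.** *Under the hypotheses of Theorem 1,*
$$\sup_x|\mathbb P(T_n\le x)-\Lambda(x)|=O(\delta_n+\omega_n),\qquad \omega_n=\frac{1+(\ell-2)^2(\log L)^2}{L}.$$
*If moreover $\ell\ne2$ and $\delta_n=O(1/L)$, then*
$$\mathbb P(T_n\le0)-\Lambda(0)\sim\frac{(\ell-2)^2(\log L)^2}{16\,e\,L}.\tag{9}$$

*Proof.* For $|x|\le\log L$ and large $n$, (7) gives $|\eta|\le1$ and $\eta=O((1+x^2)\omega_n)$. The function $(1+x^2)\sup_{|y-x|\le1}\Lambda'(y)$ is bounded. So (8) gives $|\mathbb P(T_n^0\le x)-\Lambda(x)|=O(\omega_n)$ on this range.

Monotonicity extends the bound to all $x$, because $\Lambda(-\log L)=1/n$ and $1-\Lambda(\log L)\le1/L$. The first claim follows from (6), since $\Lambda$ is Lipschitz.

For (9), use (6) to place $\mathbb P(T_n\le0)$ between the two numbers $\mathbb P(T_n^0\le\pm C/L)$, up to an error $O(1/n)$, for some constant $C$. At $x=\pm C/L$, (7) gives
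$$x+\eta\sim\frac{(\ell-2)^2(\log L)^2}{16L}.$$
Now apply (8) and $\Lambda'(0)=1/e$. ∎

By (2), Corollary 2 recovers the perturbation terms in the rate of [CC, Theorem 5]. That theorem gives the remaining term as $\ell\log\log n/\log n$. For $\ell=2$, Corollary 2 improves this to $1/\log n$. For $\ell\neq2$, (9) shows that it must be corrected to $(\log\log n)^2/\log n$. The same rate is classical for maxima of normal variables [LLR, §2.4].

### 4.3 Estimated singular values

Let $D=\sigma^2I$, so that $\lambda_j=2\sigma^2/s_{r+1-j}^2$. Theorem 1 remains true if, in $a_n$, $b_n$ and $A$, each $s_j$ is replaced by an estimate $s_j(1+o_{\mathbb P}(1/L))$.

To see this, note that $b_n/a_n=O(L)$ does not involve the $s_j$. By Theorem 1, $a_n^{-1}\|\hat UR-U\|_{2,\infty}=O_{\mathbb P}(L)$, so the replacement changes this term by $o_{\mathbb P}(1)$. By (1), it also changes $\log A$ by $o_{\mathbb P}(1)$.

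The sample singular values qualify, since $|s_j(Y)/s_j-1|\le3\varepsilon=o(1/L)$ on $\Omega$. So do the de-biased estimates of [CC, Proposition 6], whose squares equal $s_j(Y)^2+O(\sigma^2(n+m))$ on $\Omega$ by their defining formula. This gives the plug-in limit of [CC, Theorem 7].
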